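\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\oC}{\mathbb{C}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\TL}[1]{\mathsf{TL}_{#1}}
\newcommand{\ATL}[1]{\mathsf{T}^a_{#1}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Cinf}{\mathsf{C}_{\infty}}
\newcommand{\aCinf}{\widehat{\mathsf{C}}_{\infty}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\fus}{\times_{\!f}}
\newcommand{\afus}{\mathbin{\widehat{\times}_{\!f}}}
\newcommand{\afusm}{\mathbin{\widehat{\times}^{-}_{\!f}}}
\newcommand{\jx}{\boxtimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\es}{\mathsf{e}}

\newtheorem{Thm}{Theorem}[section]
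\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Fusion and braiding in limits of Temperley--Lieb categories]
{Fusion and braiding in limits of Temperley--Lieb categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The module categories of the Temperley--Lieb algebras form a direct system
under the addition of arcs. Gainutdinov and Saleur showed that fusion makes
the direct limit a braided monoidal category. We give a short elementary proof.
The limit is realized by adding morphisms between modules of different sizes,
so that no structure has to be checked for independence of representatives.
Each coherence condition then becomes a one-line identity between products of
vectors. We also deduce that the limit is abelian and highest-weight, and that
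it is not rigid in the non-semisimple cases.

The same argument gives the associative tensor product and the semi-braiding in
the limit of the affine Temperley--Lieb categories.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\q\in\oC^\times$, and let $\TL{n}$ be the Temperley--Lieb (TL) algebra on
$n$ sites with loop weight $m=\q+\q^{-1}$. Its modules are state spaces of
lattice models on a strip. Joining two strips corresponds to induction from
$\TL{n}\otimes\TL{n'}$ to $\TL{n+n'}$. This operation, called fusion, was
introduced by Read and Saleur~\cite{RS} and studied further in~\cite{GV} as a
lattice counterpart of fusion in logarithmic conformal field theory.

A comparison with field theory requires $n\to\infty$. For this purpose
Gainutdinov and Saleur~\cite{GS} formed a direct limit $\Cinf$ of the categories
of $\TL{n}$-modules. Their main theorem~\cite[Thm.~5.8]{GS} states that fusion
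makes $\Cinf$ braided monoidal, with the standard object $\W_0$ as its unit. The
objects of $\Cinf$ are equivalence classes of modules, and much of their proof
is spent on showing that the tensor product, then the associator, and then the
braiding do not depend on the representatives.

Our aim is a proof in which these checks do not arise. A $\TL{n}$-module $M$
generates a family of spaces $M[k]$, $k\geq0$, on which diagrams of all sizes
act. We keep the modules as objects and take maps of families as morphisms. Two
short lemmas do the work. By the first, adding an arc does not change the
family, so the category just described is equivalent to $\Cinf$. By the second,
a morphism out of a fusion product can be defined by its values on products
$x*y$ of vectors, as for the tensor product of vector spaces. The associator and
the braiding are then
\[
(x*y)*z\mapsto x*(y*z),\qquad x*y\mapsto g^{-1}(y*x),
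\]
where $g$ is a braid, and the axioms can be read off from these formulas. The
result is Thm.~\ref{thm:main}. Its proof uses no representation theory of
$\TL{n}$.

The ingredients have a history. Families are the representations of the TL
category of Graham and Lehrer~\cite{GL}; the name is taken from~\cite{IMD}. The
closest earlier work is that of Bellet\^ete and Saint-Aubin~\cite{BSA}. They
attach such functors to tuples of TL modules, extend fusion to them, and induce
an associator, a braiding and a twist from the TL category. In general, functors
on a monoidal category carry Day's convolution product~\cite{Day}, which has been
applied to diagram categories by Sam and Snowden~\cite{SS} and by Flake and
Gruber~\cite{FG}. Our second lemma says that fusion has the universal property
of this convolution, and our first is a standard property of idempotent
subalgebras, cf.~\cite[Ch.~6]{Gr}. What we add is their combination into a
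direct proof for $\Cinf$. A proof through convolution would construct a new
product by coends, establish its coherence, and match the product and its
constraints with those of fusion. Here fusion is the only product ever
constructed, and neither coends nor tuples of modules are needed.

The second main result of Gainutdinov and Saleur~\cite[Thm.~6.10]{GS} concerns
the affine TL algebras, whose diagrams are drawn on a cylinder. Such diagrams can
be laid one over another, as in the work of Al Qasimi and Stokman~\cite{AS}.
With this operation in place of juxtaposition our proof applies unchanged, once
we know that the modules involved stay finite-dimensional.

Section~\ref{sec:def} collects the definitions, and Section~\ref{sec:lim} contains
the whole proof of the main theorem. In Section~\ref{sec:hw} we obtain the abelian
and highest-weight structure of $\Cinf$ and its non-rigidity.
Section~\ref{sec:aff} treats the affine case, with the result in
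Thm.~\ref{thm:aff}, and Section~\ref{sec:out} comments on the scope of the method.
Only definitions are taken from~\cite{GS}.

\medskip
\noindent{\bf Conventions:}
We work over $\oC$ and assume $m\neq0$, that is $\q\neq\pm\mathrm{i}$, which the
definition of $\Cinf$ in~\cite{GS} also requires. All other roots of unity are
allowed. Modules over algebras are finite-dimensional left modules.

\section{Fusion and towers in TL categories}\label{sec:def}

\subsection{Diagrams and braids}
For $k,n\geq0$, let $\T(k,n)$ be the vector space with basis the non-crossing
pairings of $n$ sites on the bottom and $k$ sites on the top of a rectangle. The
product $ab$ puts $a$ on top of $b$ and replaces each closed loop by $m$. We write
$A_n=\T(n,n)$ for the algebra $\TL{n}$, with unit $\one_n$ and the usual
generators $e_1,\dots,e_{n-1}$. In particular $A_0=\oC$.

Let $a\jx b$ be $a$ drawn to the left of $b$. This bilinear operation is
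associative, has the empty diagram $\one_0$ as its unit, and satisfies
\begin{equation}\label{eq:inter}
(a\jx b)(a'\jx b')=aa'\jx bb',\qquad \one_k\jx\one_l=\one_{k+l}.
\end{equation}

Put $\zeta=\mathrm{i}\q^{1/2}$. Crossings stand for the combinations
\begin{equation}\label{eq:skein}
g_i^{\pm1}=\zeta^{\pm1}\one+\zeta^{\mp1}e_i ,
\end{equation}
where in $g_i^{-1}$ the string rising from left to right is the upper one. As
$m=-\zeta^2-\zeta^{-2}$, the value of a diagram with crossings is invariant under
the second and third Reidemeister moves~\cite{K}. Let $g_{k,l}\in A_{k+l}$ be the
braid that carries the $k$ left strings over the $l$ right ones. It is invertible,
and by its definition
\begin{equation}\label{eq:cable}
g_{k,l+r}=(\one_l\jx g_{k,r})(g_{k,l}\jx\one_r),\qquad
g_{k+l,r}=(g_{k,r}\jx\one_l)(\one_k\jx g_{l,r}).
\end{equation}
Sliding $a\in\T(k',k)$ over $b\in\T(l',l)$ gives
\begin{equation}\label{eq:slide}
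g_{k',l'}\,(a\jx b)=(b\jx a)\,g_{k,l}.
\end{equation}

\subsection{TL fusion}
Let $\C_n$ be the category of $A_n$-modules. By~\eqref{eq:inter}, the map
$a\otimes b\mapsto a\jx b$ is an algebra homomorphism
$A_n\otimes A_{n'}\to A_{n+n'}$.

\begin{Dfn}[\cite{RS,GV}]\label{def:fus}
The \emph{fusion} of $M\in\C_n$ and $M'\in\C_{n'}$ is
\[
M\fus M'=A_{n+n'}\otimes_{A_n\otimes A_{n'}}(M\otimes M')\ \in\ \C_{n+n'}.
\]
\end{Dfn}

\subsection{The arc-tower and its limit}\label{sec:tower}
Let $\iota=\one_n\jx\cup\in\T(n+2,n)$ and $\pi=m^{-1}\,\one_n\jx\cap\in\T(n,n+2)$.
Then
\begin{equation}\label{eq:retract}
\pi\iota=\one_n ,
\end{equation}
and $\iota\pi$ is the idempotent $\es=m^{-1}e_{n+1}$. The arc-embedding
$a\mapsto\iota a\pi$ identifies $A_n$ with $\es A_{n+2}\es$, and the
\emph{globalization functor} $\G\colon\C_n\to\C_{n+2}$ is
$M\mapsto A_{n+2}\es\otimes_{A_n}M$. Right multiplication by $\iota$ is a bimodule
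isomorphism $A_{n+2}\es\to\T(n+2,n)$, inverted by right multiplication by $\pi$.
So we may write
\begin{equation}\label{eq:G}
\G M=\T(n+2,n)\otimes_{A_n}M .
\end{equation}
For $M\in\C_n$ and $K=n,n+2,\dots$, let $M_K\in\C_K$ be the iterated
globalization of $M$.

\begin{Dfn}[\cite{GS}]\label{def:lim}
The category $\Cinf$ is the direct sum of the direct limits, along $\G$, of the
$\C_n$ with $n$ even and of those with $n$ odd. The objects of each limit are
classes $[M]$ of modules, with $[M]=[M']$ if $M_K=M'_K$ for some $K$, and
\[
\Hom_{\Cinf}([M],[M'])=\varinjlim_K\ \Hom_{A_K}(M_K,M'_K).
\]
\end{Dfn}

We start the even tower at $n=0$, which does not affect the limit. It suffices to
treat objects of one parity at a time, since every construction below extends
additively to sums of an even and an odd object.

\section{The limit of TL module categories}\label{sec:lim}

\subsection{A model for $\Cinf$}\label{sec:model}
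A \emph{family} $F$ is a sequence of vector spaces $F[k]$, $k\geq0$, with a
bilinear, associative and unital action $\T(k',k)\times F[k]\to F[k']$. Vectors in
$F[k]$ are said to have \emph{level} $k$. A morphism of families is a sequence of
linear maps, one at each level, commuting with all diagrams.

A module $M\in\C_n$ gives the family $M[\bullet]$ with
\[
M[k]=\T(k,n)\otimes_{A_n}M .
\]
Here $M[n]=M$ and $M[n+2]=\G M$, and $M[k]$ is spanned by the vectors $av$ with
$a\in\T(k,n)$, $v\in M$. A module map $f\colon M\to F[n]$ extends uniquely to a
morphism of families, by $av\mapsto af(v)$. Hence
\begin{equation}\label{eq:adj}
\Hom(M[\bullet],F)=\Hom_{A_n}(M,F[n]).
\end{equation}

\begin{Dfn}
The objects of the category $\D$ are the modules over all the algebras $A_n$. A
morphism $M\to M'$ in $\D$ is a morphism of families $M[\bullet]\to M'[\bullet]$.
\end{Dfn}

By~\eqref{eq:adj}, each $\C_n$ is a full subcategory of $\D$. Morphisms between
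modules of opposite parities are zero.

\begin{Lemma}\label{lem:arc}
There is an isomorphism $\theta\colon\G M\to M$ in $\D$, natural in $M\in\C_n$.
\end{Lemma}

\begin{proof}
Define $\theta\colon\T(k,n+2)\otimes_{A_{n+2}}M[n+2]\to M[k]$ by
$a\otimes x\mapsto ax$. This commutes with diagrams and with module maps. For
$c\in\T(n+2,n)$ and $v\in M$ we have $c\pi\in A_{n+2}$, so~\eqref{eq:retract} gives
\[
a\otimes cv=a\otimes c\pi\iota v=ac\pi\otimes\iota v .
\]
Taking $a=b\pi$ and $c=\iota d$ with $d\in A_n$, we get
$b\pi\otimes\iota dv=bd\pi\otimes\iota v$. Thus $bv\mapsto b\pi\otimes\iota v$ is
well defined on $M[k]$. It is a left inverse of $\theta$ by the displayed
identity, and a right inverse by~\eqref{eq:retract}.
\end{proof}

\begin{Prop}\label{prop:equiv}
The assignment $M\mapsto[M]$ extends to a fully faithful functor
$\Psi\colon\D\to\Cinf$ that sends each module map to its class. Every even or odd
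object of $\Cinf$ is in its image.
\end{Prop}

\begin{proof}
Iterating $\theta$ gives isomorphisms $M_K\cong M$ and $M'_K\cong M'$ in $\D$, and
therefore bijections
\[
\Hom_{\D}(M,M')\cong\Hom_{\D}(M_K,M'_K)=\Hom_{A_K}(M_K,M'_K).
\]
They respect composition, and by the naturality of $\theta$ they are compatible
with $\G$. Passing to the limit in $K$ defines $\Psi$ on morphisms and shows that
it is fully faithful. If $M,M'\in\C_n$, the bijection for $K=n$ is the identity.
The last assertion holds by Def.~\ref{def:lim}.
\end{proof}

It is therefore enough to make $\D$ braided monoidal.

\subsection{Products of vectors}\label{sec:prod}
Let $M\in\C_n$ and $M'\in\C_{n'}$. By Def.~\ref{def:fus},
\[
(M\fus M')[k]=\T(k,n+n')\otimes_{A_n\otimes A_{n'}}(M\otimes M').
\]
We define bilinear maps $*\colon M[k]\times M'[l]\to(M\fus M')[k+l]$ by
\[
(av)*(bw)=(a\jx b)\otimes(v\otimes w),\qquad v\in M,\ w\in M'.
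\]
By~\eqref{eq:inter} they are well defined, and for vectors $x,y$ of any levels
\begin{equation}\label{eq:star}
(ax)*(by)=(a\jx b)(x*y).
\end{equation}

\begin{Lemma}\label{lem:pair}
Let $F$ be a family, and let $\beta\colon M[k]\times M'[l]\to F[k+l]$, $k,l\geq0$,
be bilinear maps with $\beta(ax,by)=(a\jx b)\beta(x,y)$. Then there is a unique
morphism $h\colon(M\fus M')[\bullet]\to F$ such that $h(x*y)=\beta(x,y)$ for all
$x,y$.
\end{Lemma}

\begin{proof}
We are forced to put $h(c\otimes v\otimes w)=c\,\beta(v,w)$. This is well defined
by the hypothesis for $a\in A_n$, $b\in A_{n'}$, and
$h(av*bw)=(a\jx b)\beta(v,w)=\beta(av,bw)$.
\end{proof}

For any two morphisms $f,f'$ of $\D$, the lemma defines $f\fus f'$ by
\begin{equation}\label{eq:mor}
x*y\mapsto f(x)*f'(y).
\end{equation}
By uniqueness $\fus$ is a bilinear bifunctor on $\D$. On module maps it is the
usual fusion.

By~\eqref{eq:star}, the family of an iterated fusion product is generated by the
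iterated products of vectors. So \emph{an identity between morphisms need only be
checked on products of vectors}.

\subsection{Associativity}\label{sec:ass}
Let also $M''\in\C_{n''}$. By the transitivity of induction, both
$(M\fus M')\fus M''$ and $M\fus(M'\fus M'')$ are the module induced from
$M\otimes M'\otimes M''$ along $a\otimes b\otimes c\mapsto a\jx b\jx c$. This gives
a module isomorphism
\begin{equation}\label{eq:ass}
\alpha\colon\quad (x*y)*z\mapsto x*(y*z),
\end{equation}
where at first $x\in M$, $y\in M'$, $z\in M''$. Acting with $a\jx b\jx c$ and
using~\eqref{eq:star}, we see that~\eqref{eq:ass} holds for vectors of all levels.
By~\eqref{eq:mor}, $\alpha$ is then natural for all morphisms of $\D$. Both sides
of the pentagon identity send $((x*y)*z)*t$ to $x*(y*(z*t))$.

\subsection{The tensor unit}
Let $I$ be the $A_0$-module $A_0=\oC\one_0$. Its family $I[k]=\T(k,0)$ consists of
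the standard modules without through-lines, so $[I]$ is the object $\W_0$
of~\cite{GS}. Induction from $A_0\otimes A_n$ or $A_n\otimes A_0$ to $A_n$ changes
nothing, so we have module isomorphisms
\[
I\fus M\to M,\quad \one_0*x\mapsto x,\qquad\qquad
M\fus I\to M,\quad x*\one_0\mapsto x .
\]
By~\eqref{eq:star} these formulas hold at all levels, so they are natural in $\D$.
Both sides of the triangle identity send $(x*\one_0)*y$ to $x*y$.

\subsection{Braiding}\label{sec:br}
Let $x,y,z$ have levels $k,l,r$. For $a\in\T(k',k)$ and $b\in\T(l',l)$,
equations~\eqref{eq:star} and~\eqref{eq:slide} give
\[
g_{k',l'}^{-1}(by*ax)=g_{k',l'}^{-1}(b\jx a)(y*x)=(a\jx b)\,g_{k,l}^{-1}(y*x).
\]
So Lem.~\ref{lem:pair} defines a morphism
\begin{equation}\label{eq:br}
c\colon M\fus M'\to M'\fus M,\qquad x*y\mapsto g_{k,l}^{-1}(y*x).
\end{equation}
In the same way it defines $y*x\mapsto g_{k,l}(x*y)$, which is inverse to $c$.
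Morphisms preserve levels and commute with $g_{k,l}$, so $c$ is natural. Omitting
the brackets, the two sides of the first hexagon identity send $x*y*z$ to
\[
g_{k,l+r}^{-1}(y*z*x)\qquad\text{and}\qquad
(g_{k,l}^{-1}\jx\one_r)(\one_l\jx g_{k,r}^{-1})(y*z*x),
\]
and those of the second send it to
\[
g_{k+l,r}^{-1}(z*x*y)\qquad\text{and}\qquad
(\one_k\jx g_{l,r}^{-1})(g_{k,r}^{-1}\jx\one_l)(z*x*y).
\]
Both pairs agree by~\eqref{eq:cable}.

Hence $\D$ is braided monoidal. By Prop.~\ref{prop:equiv} we can transport this
structure to $\Cinf$ so that $\Psi$ becomes a braided monoidal functor. Since
$\alpha$ and $c$ are module maps, $\Psi$ sends them to their classes. This
completes the proof of the main theorem.

\begin{Thm}\label{thm:main}
The category $\Cinf$ is braided monoidal, with tensor unit $\W_0$. There are
natural isomorphisms
\[
[M]\otimes[M']\cong[M\fus M']
\]
under which, for every choice of representatives, the associator and the braiding
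are the classes of the module maps~\eqref{eq:ass} and~\eqref{eq:br}.
\end{Thm}

\begin{Rem}\label{rem:stable}
The stability of the fusion rules comes out as a consequence. The modules
$\G(M\fus M')$, $\G M\fus M'$ and $M\fus\G M'$ are all isomorphic to $M\fus M'$
in $\D$, by Lem.~\ref{lem:arc}. They lie in the full subcategory $\C_{n+n'+2}$, so
they are naturally isomorphic as modules.
\end{Rem}

\begin{Rem}
Written on modules, \eqref{eq:ass} is the associator of~\cite[Sec.~5.4]{GS},
and~\eqref{eq:br} is $a\otimes v\otimes w\mapsto ag^{-1}\otimes w\otimes v$ with
$g=g_{n,n'}$. In~\cite[Sec.~5.5]{GS} the image is written as
$gag^{-1}\otimes w\otimes v$, and the action on the target is twisted by
conjugation with $g$. Left multiplication by $g^{-1}$ removes the twist and turns
that map into~\eqref{eq:br}.
\end{Rem}

\section{Standard and projective objects in the limit}\label{sec:hw}

We now recover the other general properties of $\Cinf$ stated in~\cite{GS}. All
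families form an abelian category, with kernels and cokernels taken level by
level, and Prop.~\ref{prop:equiv} identifies $\Cinf$ with a full subcategory of it.
The family $\Q_n=A_n[\bullet]=\T(\bullet,n)$ is projective, because
$\Hom(\Q_n,F)=F[n]$.

\subsection{Standard objects}
Let $\Q_n^j\subset\Q_n$ be the subfamily spanned by the diagrams with at most $2j$
through-lines. For $j=0,\frac12,1,\dots$, put $\W_j=\Q_{2j}/\Q_{2j}^{j-1}$. The
spaces $\W_j[k]$ are the standard $\TL{k}$-modules. A diagram in $\Q_{2j}^{j-1}$
joins two neighbouring bottom sites $i,i+1$, so it is fixed by right
multiplication by $m^{-1}e_i$. Thus $\Q_{2j}^{j-1}=\sum_i\Q_{2j}e_i$, and $\W_j$ is
the family of the one-dimensional module $\W_j[2j]$. It is therefore the standard
object of~\cite{GS}.

Cutting a diagram across its through-lines gives, for $2j=n,n-2,\dots$,
\begin{equation}\label{eq:cell}
\Q_n^j/\Q_n^{j-1}\cong\W_j\otimes\W_j[n]^{\mathrm{op}},
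\end{equation}
where the second factor is the right $A_n$-module obtained by reflecting
$\W_j[n]$ upside down.

We use one classical fact about a single TL algebra, see~\cite{RSA}:
\emph{over $\oC$, each standard module $\W_j[k]$ has at most two composition
factors}.

\begin{Prop}\label{prop:abelian}
The category $\Cinf$ is equivalent to the category of families of finite length.
In particular, it is abelian.
\end{Prop}

\begin{proof}
By~\eqref{eq:retract}, a family that is non-zero at level $k$ is non-zero at level
$k+2$. Applying this to the sections of a finite strict chain of subfamilies of
$\W_j$, we find one level at which the whole chain is strict. So $\W_j$ has length
at most two. By~\eqref{eq:cell}, $\Q_n$ has finite length. The same holds for
$M[\bullet]$ with $M\in\C_n$, which is a quotient of some $\Q_n^{\oplus r}$.

Conversely, let $F$ have finite length. It is the sum of its even and odd parts,
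so we may assume that it has one parity. It is finitely generated, and since
$x=\pi\iota x$, the generators can be moved to any high enough level of that
parity. We get a surjection $\Q_n^{\oplus r}\to F$. Its kernel also has finite
length, so there is an exact sequence
$\Q_K^{\oplus s}\to\Q_n^{\oplus r}\to F\to0$ with $K-n$ even and non-negative. By
Lem.~\ref{lem:arc}, $\Q_n^{\oplus r}\cong L[\bullet]$ for some $L\in\C_K$.
By~\eqref{eq:adj}, the first arrow then comes from a module map
$h\colon A_K^{\oplus s}\to L$. As tensor products are right exact,
$F\cong(\operatorname{coker}h)[\bullet]$.
\end{proof}

\subsection{Simple and projective objects}
The next proof is the usual through-line argument, cf.~\cite{GL,SS}.

\begin{Prop}\label{prop:hw}
The category $\Cinf$ is highest-weight, in the following sense.
\begin{enumerate}
\item Each $\W_j$ has a simple head $\X_j$, and its other composition factors are
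$\X_i$ with $i>j$. Every simple object is isomorphic to exactly one $\X_j$.
\item Each $\X_j$ has a projective cover $\Pj_j$, which has a finite filtration with
$\W_j$ on top and other sections $\W_i$ with $i<j$. Moreover
$[\Pj_j:\W_i]=[\W_i:\X_j]$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The family $\W_j$ vanishes below level $2j$ and is generated by the line
$\W_j[2j]$. So its proper subfamilies are those that vanish at all levels up to
$2j$, and there is a largest one. The quotient $\X_j$ has lowest non-zero level
$2j$. If a simple family $X$ has lowest non-zero level $2j$, a non-zero vector in
$X[2j]$ gives a surjection $\Q_{2j}\to X$. It kills $\Q_{2j}^{j-1}$, whose diagrams
factor through lower levels, so $X\cong\X_j$. The claim about composition factors
follows by looking at lowest levels.

(2) An element of $A_{2j}$ acts on the line $\X_j[2j]$ by its coefficient of
$\one_{2j}$. Choose a primitive idempotent $\epsilon\in A_{2j}$ for which this
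coefficient is $1$. Then $\Pj_j=\Q_{2j}\epsilon$ is projective, has a local
endomorphism ring and maps onto $\X_j$, so it is a projective cover.
By~\eqref{eq:cell}, the section $\Q_{2j}^i\epsilon/\Q_{2j}^{i-1}\epsilon$ is a sum
of $\dim\bar\epsilon\,\W_i[2j]$ copies of $\W_i$, where $\bar\epsilon$ is the
reflection of $\epsilon$. For $i=j$ there is one copy. The primitive idempotents
$\epsilon$ and $\bar\epsilon$ act non-trivially on the same simple module, so they
are conjugate. Since $\operatorname{End}\X_j=\oC$, we get
\[
[\Pj_j:\W_i]=\dim\epsilon\,\W_i[2j]=\dim\Hom(\Pj_j,\W_i)=[\W_i:\X_j].\qedhere
\]
\end{proof}

\subsection{Non-rigidity}
Suppose that $M\in\C_n$ has a dual $M^\vee$ in $\Cinf$. Then
\[
\Hom(M[\bullet],-)\cong\Hom(\W_0,-\otimes M^\vee).
\]
The functor $-\otimes M^\vee$ preserves surjections by~\eqref{eq:mor}, and
$\W_0=\Q_0$ is projective. So $M[\bullet]$ is projective, and hence a direct
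summand of some $\Q_n^{\oplus r}$. At level $n$ this says that $M$ is a projective
$\TL{n}$-module. Therefore $\Cinf$ is not rigid as soon as one of the algebras
$\TL{n}$ is not semisimple. This is the case for $\q=e^{\mathrm{i}\pi/p}$ with
$p=3,4,\dots$, see~\cite{RSA}.

\section{The limit of affine TL categories}\label{sec:aff}

\subsection{Diagrams on a cylinder}
Glue the vertical sides of the rectangle along a seam. Let $\T^a(k,n)$ be the span
of tangle diagrams on this cylinder, modulo isotopy, the relation~\eqref{eq:skein}
and the replacement of contractible loops by $m$. The sites may slide along the
boundary but may not cross the seam. Diagrams without crossings and contractible
loops form a basis. For $n\geq1$, the space $\T^a(n,n)$ is the affine TL algebra
$\ATL{n}$, which is generated by $\TL{n}$ and the translations $u^{\pm1}$ by one
site; see~\cite[Secs.~3--5]{AS}.

Following~\cite[Sec.~3]{AS}, define $a\jx b$ by sliding the sites of $a$ to the
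left half and those of $b$ to the right half, and then laying $a$ \emph{over} $b$.
This is well defined, since the relations are local and an isotopy of either layer
changes the result by second and third Reidemeister moves. It is associative,
because both bracketings lay $a$ over $b$ over $c$. It satisfies~\eqref{eq:inter},
because both sides lay $aa'$ over $bb'$. On diagrams that avoid the seam it is the
old operation.

For $N=n+n'$, following the string that crosses the seam gives
\begin{equation}\label{eq:u}
u\jx\one_{n'}=u\,g_{N-1}^{-1}\cdots g_n^{-1},\qquad
\one_n\jx u=g_n\cdots g_1\,u .
\end{equation}
These are the formulas that define the homomorphism
$\ATL{n}\otimes\ATL{n'}\to\ATL{N}$ in~\cite[Sec.~3]{GS}. Straightening a zigzag gives
$m\,\pi u^{\pm1}\iota=u^{\pm1}$. Hence $a\mapsto\iota a\pi$ sends $u^{\pm1}$ to
$m\,\es u^{\pm1}\es$ and $e_i$ to $\es e_i$ for $1\leq i<n$, and so it is the affine
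arc-embedding of~\cite[Sec.~6]{GS}.

Thus Def.~\ref{def:fus} and Sec.~\ref{sec:tower}, read with $\T^a$ in place of $\T$
and with $n,n'\geq1$, give exactly the affine fusion $\afus$, the globalization
$\widehat\G$ and the direct limit $\aCinf$ of~\cite{GS}.

\subsection{Affine TL fusion in the limit}
The algebras are now infinite-dimensional, so one more check is needed. Its second
half is the argument behind Bernstein's presentation of the affine Hecke algebra.

\begin{Lemma}\label{lem:fin}
If $M$ and $M'$ are finite-dimensional modules over $\ATL{n}$ and $\ATL{n'}$, then
$\widehat\G M$ and $M\afus M'$ are finite-dimensional.
\end{Lemma}

\begin{proof}
A basis diagram in $\T^a(n+2,n)$ has an arc with both ends on the top. An innermost
such arc joins two cyclically neighbouring sites, so the diagram equals
$u^r\iota a$ with $0\leq r<n+2$ and $a\in\ATL{n}$. By~\eqref{eq:G},
$\dim\widehat\G M\leq(n+2)\dim M$.

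For $1\leq i\leq N$, let $Y_i=\one_{i-1}\jx u\jx\one_{N-i}$ with $u\in\ATL{1}$. These
elements commute and lie, with their inverses, in the image of
$\ATL{n}\otimes\ATL{n'}$. By~\eqref{eq:inter}, $g_i$ commutes with $Y_j$ for
$j\neq i,i+1$. By~\eqref{eq:u} on two sites, $g_iY_ig_i=Y_{i+1}$. Now $e_i$ is a
linear combination of $\one$ and $g_i$, and also of $\one$ and $g_i^{-1}$. So these
relations give $Y_j^{\pm1}e_i\in\sum_l\TL{N}\,Y_l^{\pm1}$. Since
$u=Y_1g_1\cdots g_{N-1}$ by~\eqref{eq:u}, it follows that
$\ATL{N}=\TL{N}\cdot\oC[Y_1^{\pm1},\dots,Y_N^{\pm1}]$. Hence $M\afus M'$ is a quotient
of the finite-dimensional space $\TL{N}\otimes M\otimes M'$.
\end{proof}

Secs.~\ref{sec:model}--\ref{sec:ass} and Rem.~\ref{rem:stable} used only the
associativity of $\jx$ and the identities~\eqref{eq:inter} and~\eqref{eq:retract}.
They therefore apply word for word, and we obtain the second theorem.

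\begin{Thm}\label{thm:aff}
The category $\aCinf$ is a semi-group category: it has a bilinear tensor product
with an associator satisfying the pentagon identity. There are natural
isomorphisms $[M]\otimes[M']\cong[M\afus M']$ under which, for every choice of
representatives, the associator is the class of~\eqref{eq:ass}. The affine fusion
rules are stable under $\widehat\G$ in each argument.
\end{Thm}

\subsection{Semi-braiding}
Laying the left diagram \emph{under} the right one defines a second operation
$\jx^-$, with its own fusion $\afusm$ and product $*^-$. On the cylinder,
\eqref{eq:slide} is replaced by
\[
g_{k',l'}\,(a\jx b)=(b\jx^-a)\,g_{k,l},
\]
since on both sides $a$ lies over $b$. The construction of~\eqref{eq:br} now gives
natural isomorphisms
\[
M\afus M'\to M'\afusm M,\qquad x*y\mapsto g_{k,l}^{-1}(y*^-x).
\]
By Prop.~\ref{prop:equiv} they pass to $\aCinf$, where they are the semi-braiding
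of~\cite[Sec.~6.11]{GS}.

\begin{Rem}
The existence of a tensor unit in $\aCinf$ is left open in~\cite{GS}. The hoop
operators, whose behaviour under fusion is described in~\cite[App.~B]{BGJST}, show
that there is none. Let $\omega\in\T^a(0,0)$ be the non-contractible loop, and let
$\Omega$ act at level $k$ by $\omega\jx\one_k$. It commutes with all diagrams and
all morphisms, and $\Omega(x*y)=(\Omega x)*y$. Any object $U$ of $\aCinf$ is
generated by finite-dimensional modules, so $p(\Omega)$ kills $U$ for some non-zero
polynomial $p$. Then $p(\Omega)$ kills $U\otimes[M]$ for every $M$. On one site,
resolving the crossing gives $\Omega=\lambda u+\lambda^{-1}u^{-1}$ with
$\lambda\in\{\zeta,\zeta^{-1}\}$. So $\Omega$ takes every complex value on the
one-dimensional modules $M$ over $\ATL{1}=\oC[u^{\pm1}]$, and
$U\otimes[M]\not\cong[M]$ for some of them.
\end{Rem}

\section{Outlook: other towers}\label{sec:out}

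Section~\ref{sec:lim} uses only the monoidal and braid identities of
Section~\ref{sec:def} and the retraction~\eqref{eq:retract}. So Thm.~\ref{thm:main}
holds over any field with an element $\zeta\neq0$ such that
$m=-\zeta^2-\zeta^{-2}\neq0$. The same proof applies to the Brauer algebras with
non-zero loop weight, with permutations in place of braids. Characteristic zero
enters only in Section~\ref{sec:hw}, through the facts quoted from~\cite{RSA}.

We have not discussed the abelian structure of $\aCinf$, nor the comparison of
$\Cinf$ with Virasoro modules proposed in~\cite[Sec.~7]{GS}. Neither is part of
the two theorems proved here.

\end{document}
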